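\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}

\title{Bayesian Dialogues on Markov Chains\\ and the Complexity of Simulating Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
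Aaronson \cite{Aa05} showed that two Bayesians who exchange noisy expectations agree quickly, and that their dialogue can be simulated at a cost exponential in a power of the inverse precision. He asked whether the simulation can be improved when the common prior has a compact description, such as a graphical model. We prove that, for Markov chains over one fixed finite alphabet, a polynomial-time simulation exists if and only if $\BPP=\PSPACE$. For chains with polynomially many states, the randomized Exponential Time Hypothesis forces a running time of $2^{\Omega(1/\epsilon^2)}$ at precision $\epsilon$. The lower bounds concern typical dialogues, and they hold for every way of announcing expectations with error at most $\epsilon$.
\end{abstract}

\section{Introduction}

Aumann's \cite{Au76} Agreement Theorem became a statement about conversations when Geanakoplos and Polemarchakis \cite{GePo82} proved that individuals who take turns announcing their posteriors end up with the same opinion. What such conversations achieve, and at what cost, remains an active subject (see Kong and Schoenebeck \cite{KoSc23}, Frongillo et al.\ \cite{FrNeWa23}, Collina et al.\ \cite{CoGoGuRo25}, Bedaywi et al.\ \cite{BeEmHaRu26}). Aaronson \cite{Aa05} shows that $O(1/(\delta\epsilon^2))$ messages suffice to agree within $\epsilon$ with probability $1-\delta$. He also shows that, once a little noise is added to the messages, individuals who can merely sample from their initial beliefs can produce a dialogue that is statistically close to the Bayesian one. The number of samples does not depend on the size of the state space, but it is exponential in $1/(\delta^3\epsilon^6)$.

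This simulation treats the prior as a black box. Among his open problems, Aaronson asks whether one can do better when the prior is represented compactly, for example by a graphical model. For graphical models in which a single posterior is already hard to compute, little can be expected. The question is of interest for models in which inference is easy, and the simplest of these are Markov chains of which each individual observes a part. The present article shows that, under standard assumptions, there is no efficient simulation even for these. We prove the following.

\begin{itemize}
\item[(1)] A dialogue between two individuals can evaluate a tree of Boolean gates, at a speed of one level per message. With probability close to one, the individuals disagree until the root is reached. The value of the root then determines whether they pool their information or settle on an opinion close to $1/2$ (Theorem~\ref{theo:dialogue}).

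\item[(2)] For Markov chains over a certain fixed alphabet, Aaronson's protocol can be simulated in polynomial time if and only if $\BPP=\PSPACE$. This is so for every fixed error in total variation strictly between $0$ and $1/2$ (Theorem~\ref{theo:main}). Deciding whether the dialogue of Geanakoplos and Polemarchakis aggregates information within a given number of rounds is $\PSPACE$-complete (Corollary~\ref{cor:aggregation}).

\item[(3)] Studying the prior in advance does not help. Unless $\PSPACE\subseteq\Ppoly$, there is an explicit sequence of chains whose dialogues cannot be simulated by circuits of polynomial size (Theorem~\ref{theo:circuits}).

\item[(4)] For chains with polynomially many states, the randomized Exponential Time Hypothesis implies that simulating $T$ messages takes time $2^{\Omega(T)}$, and that simulating the dialogue up to agreement within $\epsilon$ takes time $2^{\Omega(1/\epsilon^2)}$ (Theorem~\ref{theo:eth}).
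\end{itemize}

The closest earlier result is that of H\k{a}z\l{}a, Jadbabaie, Mossel and Rahimian \cite{HaJaMoRa19}, who prove $\PSPACE$-hardness of Bayesian opinion exchange in networks with a growing number of individuals. Section~\ref{sec:comparison} compares the two settings. Like Aaronson's simulation, our results concern individuals who announce their expectations. We make no claim about protocols with other kinds of messages.

The construction rests on a familiar observation: an announcement that surprises nobody can still exclude states of the world. We arrange these states so that the exclusions carry out a computation. All of it takes place on an event of small probability, but its result determines what is said outside that event. Section~2 fixes the model and Section~3 analyzes the construction. Sections~4 and~5 represent it by Markov chains.

\section{Preliminaries: dialogues on a chain}

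\subsection{Announcing expectations}

A \emph{problem} is a triple $(X,Y,f)$ of random variables on a finite probability space, where $f$ takes values in $[0,1]$. Alice observes the signal $X$, and Bob observes the signal $Y$. We write
$$F:=\E[f\mid X,Y]$$
for the expectation they would hold after pooling their information. The precision $\epsilon$ is always the reciprocal of a positive integer.

\begin{definition}
An \emph{$\epsilon$-accurate rule} assigns to each $p\in[0,1]$ a finitely supported probability distribution $\kappa(\cdot\mid p)$ on $[p-\epsilon,p+\epsilon]$. The associated \emph{dialogue} is the sequence of messages $M_1,M_2,\dots$ defined as follows. Put
$$A_t:=\E[f\mid X,M_1,\dots,M_t],\qquad B_t:=\E[f\mid Y,M_1,\dots,M_t].$$
In an odd round $t$, Alice draws $M_t$ from $\kappa(\cdot\mid A_{t-1})$. In an even round $t$, Bob draws $M_t$ from $\kappa(\cdot\mid B_{t-1})$. Each draw uses fresh independent randomness. The individuals \emph{$(\epsilon,\delta)$-agree at time $t$} if $\P(|A_t-B_t|>\epsilon)\le\delta$.
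\end{definition}

The only property of such a rule that our lower bounds use is that two expectations more than $2\epsilon$ apart cannot produce the same message. By a \emph{protocol} we mean a choice of an $\epsilon$-accurate rule for each $\epsilon$ and each number of rounds $T$.

\begin{example}\label{ex:protocols}
In the \emph{standard protocol} \cite{GePo82}, the message is $p$ itself. In the \emph{smoothed standard protocol} \cite{Aa05}, the speaker rounds $p$ to the nearest multiple of $2^{-b}$ and adds $j2^{-b}$, where the integer $j\in[-D,D]$ has probability $(D-|j|)/D^2$. We allow any efficiently computable choice of positive integers $b$ and $D$ such that $(D+1)2^{-b}\le\epsilon$ and $b$ is polynomially bounded in $1/\epsilon$ and $T$.
\end{example}

We use Bayes' rule in the following form. Fix a transcript $m_1,m_2,\dots$. For each value $x$ of Alice's signal, define its \emph{likelihood} and its \emph{expectation} at time $t$ by
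\begin{equation}\label{eq:bayes}
\Lambda_t(x):=\prod_{j\le t,\ j\text{ odd}}\kappa(m_j\mid A_{j-1}(x)),\qquad
A_t(x):=\frac{\sum_y\P(x,y)\Lambda_t(y)F(x,y)}{\sum_y\P(x,y)\Lambda_t(y)}.
\end{equation}
For Bob, $\Lambda_t(y)$ and $B_t(y)$ are defined symmetrically, using the even rounds. If a denominator vanishes, we assign the signal its expectation at time $0$. By induction on $t$, the probability of the signals $x,y$ together with the messages $m_1,\dots,m_t$ is $\P(x,y)\Lambda_t(x)\Lambda_t(y)$, and \eqref{eq:bayes} gives the conditional expectations. In particular, the dialogue depends on $f$ only through $F$.

\subsection{Chain models and simulation}

\begin{definition}
A \emph{chain model} of length $N$ over a finite alphabet $\Sigma$ consists of nonnegative rational weights $W_1$ on $\Sigma$ and $W_2,\dots,W_N$ on $\Sigma^2$, two maps $\alpha,\beta$ defined on $\Sigma$, and a map $\varphi:\Sigma\to[0,1]\cap\mathbb Q$. It defines the problem
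$$\P(\omega)\propto W_1(\omega_1)\prod_{i=2}^NW_i(\omega_{i-1},\omega_i),\qquad
X=(\alpha(\omega_i))_{i\le N},\quad Y=(\beta(\omega_i))_{i\le N},\quad f=\varphi(\omega_N)$$
on $\Sigma^N$. The total weight is required to be positive. The \emph{size} of the model is the number of bits in its description.
\end{definition}

\begin{remark}\label{rem:easy}
The sequence $(\omega_i)$ is a Markov chain, not necessarily homogeneous in time, so the underlying graph is a path. The forward--backward recursions compute $A_0$, $B_0$ and $F$ exactly in polynomial time. They also allow sampling from the prior given any information about single coordinates, in particular given $X$ or $Y$. Thus the two subroutines that Aaronson assumes, evaluation of $f$ and sampling from an individual's initial beliefs, are efficient here. We ignore the exponentially small error incurred by sampling with fair coins.
\end{remark}

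\begin{remark}\label{rem:product}
Two independent chain models with variables $f_1,f_2$ combine into one over the product alphabet, in which each individual observes both of his or her signals and $f=(1-\lambda)f_1+\lambda f_2$, for any rational $\lambda\in[0,1]$. The shorter chain is extended by repeating its last state.
\end{remark}

\begin{definition}
A \emph{$\zeta$-simulator} for a protocol is a randomized algorithm that receives a chain model, the parameters $\epsilon$ and $T$, and the signals $X,Y$. It outputs $\tilde M_1,\dots,\tilde M_T$ such that the laws of
$$(X,Y,\tilde M_1,\dots,\tilde M_T)\quad\text{and}\quad(X,Y,M_1,\dots,M_T)$$
are within $\zeta$ in total variation. It runs in \emph{polynomial time} if its running time is polynomial in the size of the model, $1/\epsilon$ and $T$.
\end{definition}

This is Aaronson's criterion: a referee who sees the signals and the transcript should be unable to tell the individuals from Bayesians. We let one algorithm see both signals, which only strengthens the lower bounds.

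\section{Not-all-equal trees and agreement}

In this section, we attach a problem to a tree of Boolean gates and determine its dialogue. The problem has two independent parts. The first evaluates the tree. The second keeps the individuals in disagreement while the evaluation is under way.

\subsection{The tree and its graph}

Let $d\ge2$ be even, and regard the words of length at most $d$ over $\{1,2,3\}$ as the vertices of a ternary tree with root $\emptyset$. We extend a function $V:\{1,2,3\}^d\to\{0,1\}$ to shorter words by setting $V(z):=0$ if $V(z1)=V(z2)=V(z3)$, and $V(z):=1$ otherwise. With $\ell_1=\ell_2=1$ and $\ell_3=-2$, this reads
\begin{equation}\label{eq:gate}
V(z)=1\quad\Longleftrightarrow\quad\sum_{i=1}^3\ell_iV(zi)\ne0.
\end{equation}
We call $V$ \emph{admissible} if $V(3)=1$. Such trees express quantified statements.

\begin{lemma}\label{lemma:quantifiers}
Let $k$ be even, $2\le k\le d$, and let $R:\{1,2\}^k\to\{0,1\}$. On words $z$ of length $d$, put $V(z)=1$ exactly in the following two cases:
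\begin{itemize}
\item $z=y1\cdots1$, where $y\in\{1,2\}^k$ and $R(y)=1$;
\item $z=y31\cdots1$, where $y\in\{1,2\}^j$ for some $j<k$.
\end{itemize}
The final block of ones may be empty. Then $V$ is admissible, and $V(\emptyset)=1$ if and only if
$$\exists y_1\,\forall y_2\cdots\exists y_{k-1}\,\forall y_k:\ R(y)=1.$$
\end{lemma}

\begin{proof}
By induction on the height, a vertex has value $0$ if no leaf below it has value $1$, and it has value $1$ if exactly one does. Hence $V(y)=R(y)$ for $y\in\{1,2\}^k$, and $V(y3)=1$ for $y\in\{1,2\}^j$ with $j<k$. For the latter words, $V(y)$ is therefore the negation of $V(y1)\wedge V(y2)$. Two consecutive levels of such gates form a disjunction of conjunctions, which gives the claim.
\end{proof}

Consider a simple bipartite graph, with one side owned by Alice and the other by Bob. Suppose that each edge $e$ has a positive weight and a value $g(e)\in[0,1]$. This defines a problem: an edge is drawn with probability proportional to its weight, each individual observes the endpoint that he or she owns, and the variable of interest is $g(e)$.

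\begin{definition}\label{def:graph}
Let $0<\theta\le1/6$. The graph $G(V,\theta)$ has a vertex $u_z^s$ for each sign $s\in\{\pm1\}$ and each word $z$ with $|z|\le d$. Alice owns it if $|z|$ is even, and Bob owns it otherwise. There are three kinds of edges.
\begin{itemize}
\item \emph{Main edges.} Bob owns two further vertices $o^r$, $r\in\{\pm1\}$. Each $u_\emptyset^s$ is joined to each $o^r$ by an edge of weight $1$ and value $(1+sr)/2$.
\item \emph{Cycle edges.} For each $s$ and each nonempty word $z=yi$, there are two new vertices $a_z^s,b_z^s$ and a cycle with edges
$$u_y^su_z^s,\qquad u_z^sa_z^s,\qquad a_z^sb_z^s,\qquad b_z^su_y^s.$$
All four have weight $\theta^{|z|}$. The first and third have value $\frac12+\frac{s\ell_i}8$, and the second and fourth have value $\frac12-\frac{s\ell_i}8$. The vertex $a_z^s$ has the same owner as $u_y^s$, and $b_z^s$ has the same owner as $u_z^s$.
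\item \emph{Trigger edges.} If $|z|=d$ and $V(z)=1$, then $u_z^s$ is joined to a new vertex of Bob by an edge of weight $\theta^d$ and value $3/4$.
\end{itemize}
\end{definition}

At each of its vertices, a cycle contributes two edges of equal weight whose values average to $1/2$. The same is true of the main edges. All edges other than the main edges have values in $[1/4,3/4]$.

\subsection{A source of lasting disagreement}

The second part of the problem is a variant of Aaronson's \cite{Aa05} example of a slow dialogue. A similar chain of parities appears in Shi et al.\ \cite{Sh26}. We truncate the walk with a delay of two steps, which keeps all conditional expectations exact.

\begin{definition}
Let $K\ge0$ be an integer and $0<\sigma\le1/8$. Let $c_1,\dots,c_K$ be independent uniform signs, of which Alice observes those with odd index and Bob those with even index. Put $c_0:=1$, $H_{-1}:=H_0:=1/2$ and
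$$H_j:=H_{j-1}+\sigma c_{j-1}c_j\ind{|H_{j-2}-1/2|\le1/4}\qquad(1\le j\le K).$$
For $j>K$, put $H_j:=H_K$. The \emph{clock} is the problem with these signals and the variable $H_K$. The vector $c$ is \emph{regular} if all $K$ indicators equal $1$.
\end{definition}

\begin{lemma}\label{lemma:clock}
All $H_j$ lie in $[0,1]$, and $c$ is regular with probability at least $1-16\sigma^2K$. Given an individual's own signs and all signs with index at most $t$, the expectation of $H_K$ is $H_{t+1}$ if this individual speaks in round $t+1$, and $H_t$ otherwise.
\end{lemma}

\begin{proof}
Whenever the walk moves at step $j$, we have $|H_j-1/2|\le1/4+2\sigma\le1/2$. The products $c_{j-1}c_j$ are independent uniform signs. If $c$ is not regular, one of their partial sums exceeds $1/(4\sigma)$ in absolute value, so Kolmogorov's inequality gives the probability bound.

The last claim is trivial for $t\ge K$, so let $t<K$. For $t+2\le j\le K$, one of $c_{j-1},c_j$ belongs to the other individual and has index larger than $t$. This sign is independent of the given signs, of the other factor, and of the indicator, which depends only on $c_1,\dots,c_{j-2}$. Hence the $j$th increment has conditional mean zero. The increment with index $t+1$ is known to the owner of $c_{t+1}$ and has conditional mean zero for the other individual.
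\end{proof}

\subsection{The dialogue}

For the rest of this section, $V$ is admissible and
\begin{equation}\label{eq:parameters}
\tau:=d+1,\qquad\gamma:=\frac{\theta}{24},\qquad\lambda:=\frac\gamma4,\qquad
\epsilon\le\frac\lambda{16},\qquad\sigma:=\frac{2\epsilon}\lambda,\qquad0\le K\le\tau.
\end{equation}
We take any graph that has $G(V,\theta)$ as a connected component, and an independent clock. A signal is now a pair consisting of a vertex and its owner's signs. We consider a problem with these signals and
\begin{equation}\label{eq:F}
F=(1-\lambda)g(e)+\lambda H_K.
\end{equation}

\begin{theorem}\label{theo:dialogue}
For every $\epsilon$-accurate rule, the following statements hold almost surely on the event that $e$ is a main edge of $G(V,\theta)$ and $c$ is regular.
\begin{itemize}
\item[(1)] $|A_t-B_t|\ge2\epsilon$ for $0\le t<K$.
\item[(2)] If $V(\emptyset)=0$, then $A_t=B_t=(1-\lambda)/2+\lambda H_K$ for all $t\ge\tau$.
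\item[(3)] If $V(\emptyset)=1$, then $B_\tau=F$, and $A_t=B_t=F$ for all $t\ge\tau+1$.
\end{itemize}
In particular, on this event, $|M_{\tau+1}-1/2|>1/4$ if and only if $V(\emptyset)=1$.
\end{theorem}

The proof needs two lemmas. Fix a regular vector $\bar c$ and put
$$\pi_t:=(1-\lambda)/2+\lambda H_t(\bar c).$$
A transcript $m_1,\dots,m_t$ is \emph{calm} if $\kappa(m_j\mid\pi_j)>0$ for all $j\le t$. Given a calm transcript, we call a vertex $v$ \emph{silent at time $t$} if, for every vector $c$ of its owner's signs,
$$\Lambda_t(v,c)=\ind{c\text{ agrees with }\bar c\text{ up to index }t}\prod_j\kappa(m_j\mid\pi_j),$$
where the product runs over the owner's rounds $j\le t$. We call $v$ \emph{excluded at time $t$} if $\Lambda_t(v,c)=0$ for every $c$. All vertices are silent at time $0$. A silent vertex stays silent through a round of the other individual, and an excluded vertex stays excluded forever.

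\begin{lemma}\label{lemma:step}
Let $m_1,\dots,m_t$ be calm. Suppose that at time $t$ every neighbor of $v$ is silent or excluded, and that at least one is silent. Let $\bar g$ be the weighted mean of $g$ over the edges from $v$ to its silent neighbors.
\begin{itemize}
\item[(1)] Let $c$ agree with $\bar c$ up to index $t$. The expectation of the signal $(v,c)$ at time $t$ is $(1-\lambda)\bar g+\lambda H_{t+1}$ if its owner speaks in round $t+1$, and $(1-\lambda)\bar g+\lambda H_t$ otherwise. Here $H$ is evaluated at $\bar c_1,\dots,\bar c_t,c_{t+1}$, as far as these signs are needed.
\item[(2)] Suppose also that $v$ is silent at time $t$, that its owner speaks in round $t+1$, and that $m_1,\dots,m_{t+1}$ is calm. Then at time $t+1$ the vertex $v$ is silent if $\bar g=1/2$, and excluded if $|\bar g-1/2|\ge\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
All silent neighbors have the same likelihood function. Under the weights in \eqref{eq:bayes}, the edge is thus drawn, in proportion to its weight, from those leading to silent neighbors. The other individual's signs agree with $\bar c$ up to index $t$ and are uniform afterwards. Lemma~\ref{lemma:clock} now gives (1).

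For (2), it suffices to consider $c$ that agree with $\bar c$ up to index $t$, as the others already have likelihood zero. Let $\bar g=1/2$. If $t\ge K$ or $c_{t+1}=\bar c_{t+1}$, the expectation is $\pi_{t+1}$. Otherwise, since $\bar c$ is regular, it differs from $\pi_{t+1}$ by $2\lambda\sigma=4\epsilon$, and the signal cannot produce $m_{t+1}$. So $v$ is silent. If $|\bar g-1/2|\ge\gamma$, the expectation differs from $\pi_{t+1}$ by at least
$$(1-\lambda)\gamma-\lambda\ge\gamma/2>2\epsilon,$$
so $v$ is excluded.
\end{proof}

We refer to $\bar g$ as the \emph{mean at $v$}. The next lemma shows that a calm transcript evaluates the tree from the leaves upwards. Put $t(z):=\tau-|z|$. Since $\tau$ is odd, the owner of $u_z^s$ speaks in round $t(z)$.

\begin{lemma}\label{lemma:wave}
Let $t\le\tau$ and let $m_1,\dots,m_t$ be calm. At time $t$, for all signs $r,s$,
\begin{itemize}
\item[(1)] $o^r$ is silent, and $a_z^s,b_z^s$ are silent if $t\le t(z)$;
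\item[(2)] $u_z^s$ is silent if $t<t(z)$;
\item[(3)] if $t=t(z)$, then $u_z^s$ is silent when $V(z)=0$ and excluded when $V(z)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The claim holds for $t=0$. Let $t\ge1$ and assume it for $t-1$. The neighbors of $o^r$ are the two roots $u_\emptyset^{\pm1}$. The neighbors of $a_z^s$ and $b_z^s$ lie on their cycle. If $t<t(z)$, then $|z|<d$, and the neighbors of $u_z^s$ are the vertices $u_{zi}^s,b_{zi}^s$ together with two vertices on the cycle of $z$ (or $o^{\pm1}$, if $z=\emptyset$). In each case covered by (1) and (2), the induction hypothesis shows that the vertex and all its neighbors are silent at time $t-1$. No trigger edge is involved, so the mean is $1/2$, and the vertex stays silent by Lemma~\ref{lemma:step}.

Now let $t=t(z)$, so that $u_z^s$ is silent at time $t-1$. If $|z|=d$, then $t=1$. The mean at time $0$ is $1/2$ when $V(z)=0$, and $7/12$ when $V(z)=1$. If $|z|<d$, the excluded neighbors at time $t-1$ are the $u_{zi}^s$ with $V(zi)=1$, and all other neighbors are silent. Hence
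\begin{equation}\label{eq:mean}
\bar g-\frac12=-\frac{s\,\theta^{|z|+1}}{8w_z}\sum_{i=1}^3\ell_iV(zi),
\end{equation}
where $w_z$ is the total weight of the edges to silent neighbors. This weight does not depend on $s$ and satisfies $w_z\le2\theta^{|z|}+6\theta^{|z|+1}\le3\theta^{|z|}$. By \eqref{eq:gate}, the right-hand side of \eqref{eq:mean} vanishes when $V(z)=0$, and has absolute value at least $\theta/24=\gamma$ when $V(z)=1$. Lemma~\ref{lemma:step} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dialogue}]
Let the actual edge be $u_\emptyset^so^r$, and let the actual signs form the regular vector $\bar c$. Suppose that the first $t\le\tau-2$ messages are calm. By Lemma~\ref{lemma:wave}, all neighbors of the two actual vertices are silent. By Lemma~\ref{lemma:step}, the next speaker has expectation $\pi_{t+1}$ and the listener has expectation $\pi_t$. So the transcript remains calm, almost surely, up to time $\tau-1$. At that time, \eqref{eq:mean} gives
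\begin{equation}\label{eq:root}
A_{\tau-1}=\pi_\tau+s\Delta,\qquad B_{\tau-1}=\pi_{\tau-1}.
\end{equation}
Here $\Delta$ depends only on $V$ and $\theta$. It vanishes if $V(\emptyset)=0$, and $|\Delta|\ge(1-\lambda)\gamma\ge4\epsilon$ otherwise. Since $|\pi_{t+1}-\pi_t|=\lambda\sigma=2\epsilon$ for $t<K$, statement (1) follows.

Suppose that $V(\emptyset)=0$. Then the transcript is calm up to time $\tau$, and both roots are silent at time $\tau$. Admissibility forces $V(1)=V(2)=V(3)=1$. We omit the superscript, as what follows holds for both signs. The three vertices $u_i$ are excluded at time $\tau-1$, while $a_i$ and $b_i$ are silent. The mean at $a_i$ then differs from $1/2$ by at least $1/8$, so $a_i$ is excluded in round $\tau$.

At time $\tau$, the silent neighbors of a root are $o^{\pm1}$ and $b_1,b_2,b_3$. Its mean is $1/2$, because $\ell_1+\ell_2+\ell_3=0$. The mean at $o^{\pm1}$ is also $1/2$. As $K\le\tau$, we get $A_\tau=B_\tau=\pi_\tau$, and the next message keeps the transcript calm. The only silent neighbor of $b_i$ is now the root, so all three $b_i$ are excluded in round $\tau+1$. From then on, every neighbor of an endpoint of a main edge is either such an endpoint or excluded, and the four means equal $1/2$. By induction, these four vertices stay silent and the transcript stays calm. This proves (2).

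Suppose that $V(\emptyset)=1$. At time $\tau-1$, a signal of Alice at one of the two roots has positive likelihood only if its signs agree with $\bar c$ up to index $\tau-1$. Such signals differ only in the choice of the root and, if $K=\tau$, in $c_\tau$. Their expectations differ by $4\epsilon$ when the root is the same, and by at least $2|\Delta|-4\epsilon\ge4\epsilon$ when it is not. Thus only the actual signal can produce $M_\tau$. At time $\tau$, Bob's signal with vertex $o^{r'}$ and the actual signs therefore has expectation
$$(1-\lambda)\frac{1+sr'}2+\lambda H_K(\bar c).$$
For $r'=r$, this is $F$, and it remains $F$ at all later times.

It remains to see that $M_{\tau+1}$ identifies Bob's signal. At $o^{\pm1}$, only the actual signs have positive likelihood, and the expectation at $o^{-r}$ differs from $F$ by $1-\lambda$. The other neighbors of Alice's vertex meet only edges with values in $[1/4,3/4]$. Whatever their likelihoods, their expectations are at distance at least $(1-\lambda)/4$ from $\{0,1\}$, whereas $F$ is within $\lambda$ of $\{0,1\}$. Since $(1-\lambda)/4-\lambda>2\epsilon$, none of them can produce $M_{\tau+1}$. This proves (3).

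Finally, $|M_{\tau+1}-B_\tau|\le\epsilon$. The distance of $M_{\tau+1}$ from $1/2$ is thus at most $\lambda/2+\epsilon<1/4$ in case (2), and at least $1/2-\lambda-\epsilon>1/4$ in case (3).
\end{proof}

\section{Chains over a fixed alphabet and polynomial space}

We now represent the problems of Section~3 by chain models, derive the main theorem, and relate it to earlier hardness results.

\subsection{Representation by a chain}

The clock is the simpler of the two parts.

\begin{lemma}\label{lemma:clockchain}
Let $\sigma$ be rational and $K\ge1$. The clock is a chain model over an alphabet of size $O(1/\sigma)$. If $\sigma K\le1/4$, there is also a chain model over a fixed alphabet with the same signals and with $\E[f\mid c]=H_K$.
\end{lemma}

\begin{proof}
For the first claim, take $\omega_j=(j\bmod2,c_j,H_{j-1},H_j)$. If $\sigma K\le1/4$, every $c$ is regular. Let $J$ be independent of $c$, with $\P(J=j)=2\sigma$ for $1\le j\le K$ and $J=\infty$ otherwise. Put $f_j:=(1+c_{J-1}c_J)/2$ if $J\le j$, and $f_j:=1/2$ otherwise. Then $(j\bmod2,c_j,f_j)$ is a Markov chain, and $\E[f_K\mid c]=H_K$.
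\end{proof}

A chain over a fixed alphabet cannot carry out a general computation of $V$ at a leaf. It can, however, verify that two strings are consecutive configurations of a Turing machine. We therefore let each vertex of the tree carry a configuration.

\begin{prop}\label{prop:representation}
For every language $\mathcal L\in\PSPACE$, there is a finite alphabet $\Sigma$ with the following property. For every fixed $\eta\in(0,1)$, one can construct, in time polynomial in $n$, a chain model over $\Sigma$ and parameters $\tau,\epsilon$ with $\tau+1\le1/\epsilon\le n^{O(1)}$, such that both individuals observe a uniformly distributed $w\in\{0,1\}^n$. For every $\epsilon$-accurate rule and every $w$, the following holds with probability at least $1-\eta$ given $w$:
\begin{itemize}
\item[(1)] $|A_t-B_t|>\epsilon$ for all $t<\tau$, and $A_t=B_t$ for all $t>\tau$;
\item[(2)] if $w\in\mathcal L$, then $B_t=F$ for all $t\ge\tau$, and $|M_{\tau+1}-1/2|>1/4$;
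\item[(3)] if $w\notin\mathcal L$, then $|B_t-F|\ge1/3$ for all $t\ge\tau$, and $|M_{\tau+1}-1/2|<1/4$.
\end{itemize}
The same conclusions hold in the chain model obtained by conditioning on a given $w$.
\end{prop}

\begin{proof}
\emph{The machine.} Polynomial space equals alternating polynomial time (Chandra, Kozen and Stockmeyer \cite{ChKoSt81}). So there are a polynomial $k=k(n)>n$ with even values and a polynomial-time predicate $R$ such that $w\in\mathcal L$ if and only if $\exists y_1\forall y_2\cdots\forall y_k:R(w,y)=1$, where $y\in\{1,2\}^k$.

Consider a deterministic multitape Turing machine whose read-only input tape holds $w$, padded to length $k$, with the last cell marked. In addition, the machine receives one letter from $\{1,2,3\}$ at each step. During the first $k$ steps it scans its input and copies the letters to a work tape. If no $3$ has occurred, it then evaluates $R$ and keeps the result in its state. Meanwhile, its finite control checks that all letters after the first $3$, and all letters after step $k$, equal $1$. Let $d\ge k$ be an even polynomial bound on the time needed. We can choose the accepting states so that, after receiving $z\in\{1,2,3\}^d$, the machine is in an accepting state exactly when $V_w(z)=1$, where $V_w$ is obtained from $R(w,\cdot)$ by Lemma~\ref{lemma:quantifiers}. Thus $V_w$ is admissible, and $V_w(\emptyset)=1$ if and only if $w\in\mathcal L$.

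We assume that the transition function is total, and that each head senses the first cell of its tape and never moves left from there. An \emph{instruction} is an argument of the transition function: a state, what the heads read, and a letter.

\emph{The graph.} A \emph{record of length $j\le d$} for $w$ consists of a list of $j$ instructions and a configuration with input $w$. We require that all heads are within the first $j+1$ cells and that the work tapes are blank beyond cell $j$. We do not require that the record can occur in a computation. The number of such records does not depend on $w$ and is at most $C^{j+1}$, for a constant $C\ge1$.

For a record $\rho$ of length $j<d$ and a letter $i$, let $\rho i$ be the record of length $j+1$ obtained by executing one step and appending its instruction. The map $(\rho,i)\mapsto\rho i$ is injective. Indeed, the last instruction determines $i$, the previous state, the head movements and the overwritten symbols.

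We apply Definition~\ref{def:graph} to records in place of words. There is a vertex $u_\rho^s$ for each record and sign, and a cycle with weights $\theta^{j+1}$ through $u_\rho^s$ and $u_{\rho i}^s$ for each $\rho$ of length $j<d$ and each $i$. Every record of length $d$ in an accepting state gets trigger edges. For each $w$, main edges join the two vertices of the initial record to two new vertices $o_w^{\pm1}$. By injectivity, the component containing these main edges is a copy of $G(V_w,\theta)$.

For each $w$, the main edges have total weight $4$. If $C\theta\le1/2$, all other edges for $w$ have total weight at most
$$2\Big(12\sum_{j\ge1}(C\theta)^j+C^{d+1}\theta^d\Big)\le(48C+2C^2)\theta.$$
Fix a rational $\theta\le1/6$, independent of $n$, with $(48C+2C^2)\theta\le\eta$. Given $w$, a main edge then has probability at least $1-\eta$. The total weight is the same for every $w$, so $w$ is uniform.

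\emph{The chain.} Write a record as a word of length $N=d+1$. Its $i$th letter lists the state, the $i$th instruction or a blank, the $i$th cell of each tape, and the heads located there. We encode an edge by writing the records involved on parallel tracks: $\rho$ and $\rho i$ for a cycle edge, and a single record otherwise. We also repeat a \emph{header} in every position. The header specifies the kind of the edge and its signs. For a cycle edge, it further specifies which of the four edges is meant, the parity of the length of $\rho$, and the instruction executed. The resulting alphabet does not depend on $n$ or $\eta$.

Provided that the input tape has the prescribed form, valid encodings are recognized by a deterministic finite automaton that does not depend on $n$. It checks the following:
\begin{itemize}
\item the header and the state of each record are the same in all positions;
\item each list of instructions fills an initial segment that omits the last position, and each head occurs once;
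\item the heads and the nonblank work cells lie in the ranges allowed by the length of the list;
\item for a main edge, the record is initial, and for a trigger edge, it is accepting and its list fills all but the last position;
\item for a cycle edge, the parity and the instruction in the header match the first record, and the second record differs from the first exactly as that instruction prescribes.
\end{itemize}

Let $\omega_i$ be the $i$th letter of the encoding, together with the state of this automaton after reading it. We set $W_i$ to zero unless the transition of the automaton is respected and the $i$th input cell has the prescribed form. The weights $W_1$ and $W_N$ also enforce the initial state and acceptance. In all other cases, $W_i$ equals $\theta$ if some record has an instruction in position $i$, and $1$ otherwise. Edges then correspond bijectively to sequences $\omega$ of positive weight, and the weights agree.

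Name each vertex by the word of its record, with its kind and sign added to every letter. For $o_w^r$, use the initial record and the sign $r$. The $i$th letter of the name of Alice's endpoint is a function of $\omega_i$, and likewise for Bob. The value $g$ is a function of the header. Hence the problem of the graph is a chain model. Conditioning on $w$ amounts to setting further weights to zero.

\emph{The parameters.} Use \eqref{eq:parameters} with $K=\tau$ and $1/\epsilon=\lceil8\tau/\lambda\rceil$. Then $\epsilon\le\lambda/16$ and $\sigma K\le1/4$, so every $c$ is regular. By Lemma~\ref{lemma:clockchain} and Remark~\ref{rem:product}, we obtain a chain model over a fixed alphabet that satisfies \eqref{eq:F}. The conclusions follow from Theorem~\ref{theo:dialogue}, whether or not we condition on $w$. For (3), note that $|B_t-F|=(1-\lambda)/2$ on a main edge.
\end{proof}

\subsection{The complexity of simulation}

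We first record the matching upper bound.

\begin{lemma}\label{lemma:space}
For the protocols of Example~\ref{ex:protocols}, the expectation of a given signal after a given transcript of length $t\le T$ is a rational number with polynomially many bits. It can be computed in space polynomial in the size of the chain model, $1/\epsilon$ and $T$.
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:bayes} recursively, writing the numerator and the denominator as sums over $\omega\in\Sigma^N$. The unnormalized weights of the states and the values of $f$ have a common denominator with polynomially many bits. Each likelihood lies in $[0,1]$. It is an integer for the standard protocol and a multiple of $D^{-2t}$ for the smoothed one. All partial sums therefore have polynomially many bits. Each summand requires at most $t$ expectations at earlier times, which are computed one after another in the same space. The recursion has depth at most $t+1$.
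\end{proof}

We can now answer the question raised in the introduction.

\begin{theorem}\label{theo:main}
There is a finite alphabet $\Sigma$ such that the following holds for every $\zeta\in(0,1/2)$.
\begin{itemize}
\item[(1)] If some protocol has a polynomial-time $\zeta$-simulator on chain models over $\Sigma$, then $\BPP=\PSPACE$.
\item[(2)] If $\BPP=\PSPACE$, then the standard protocol and the smoothed standard protocol have polynomial-time $\zeta$-simulators on all chain models. In these, each individual uses only his or her own signal and the transcript.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:representation} to a $\PSPACE$-complete language $\mathcal L$, with $\eta<1/2-\zeta$. Given $w$, construct the chain model conditioned on $w$, sample $(X,Y)$, and run the simulator with $T=\tau+1$. Accept if $|\tilde M_{\tau+1}-1/2|>1/4$. The answer is correct with probability at least $1-\eta-\zeta$, which is a constant larger than $1/2$. A majority vote over independent repetitions shows that $\mathcal L\in\BPP$. This proves (1).

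For (2), the bits of the speaker's expectation form a language in $\PSPACE$, by Lemma~\ref{lemma:space}. If $\BPP=\PSPACE$, the speaker can compute this expectation in polynomial time with error probability at most $\zeta/(2T)$, and can then sample the message within $\zeta/(2T)$ in total variation. Summing over the $T$ rounds gives the claim.
\end{proof}

\begin{remark}
The proof of (1) uses at most $1/\epsilon$ messages, which is well within Aaronson's bound, and any larger polynomial $T$ would serve equally well. For fixed $\delta<1$, we may also take $\eta<1-\delta$. The individuals then fail to $(\epsilon,\delta)$-agree at every time $t<\tau$. If $w\in\mathcal L$, the same is true at time $\tau$, by \eqref{eq:root}, since $A_\tau=A_{\tau-1}$ and $|\Delta|\le\theta/8$. If $w\notin\mathcal L$, they agree at time $\tau$. So the hard part of the dialogue does not come after agreement has been reached.
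\end{remark}

The construction also shows that it is hard to predict whether agreement will be informed.

\begin{corollary}\label{cor:aggregation}
Fix $\eta\in(0,1/2)$. Given a chain model over $\Sigma$ and $T$ in unary, it is $\PSPACE$-complete to distinguish between the following two cases for the standard protocol:
$$\P(A_T=B_T=F)\ge1-\eta,\qquad\P\big(A_T=B_T,\ |B_T-F|\ge1/3\big)\ge1-\eta.$$
\end{corollary}

\begin{proof}
Hardness is Proposition~\ref{prop:representation} with $T=\tau+1$. For membership, go through all $\omega\in\Sigma^N$ and compute the dialogue by Lemma~\ref{lemma:space}, and $F$ by Remark~\ref{rem:easy}.
\end{proof}

In the proof of Theorem~\ref{theo:main}, the hard question is built into the prior. One might hope that individuals who have unlimited time to study the prior, before they see their signals, could then converse efficiently. To exclude this, we use the following known fact. It combines the random self-reducibility of $\PSPACE$ with Yao's XOR lemma (see Babai et al.\ \cite{BaFoNiWi93}, Trevisan and Vadhan \cite{TrVa07}, Goldreich et al.\ \cite{GoNiWi11}).

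\begin{lemma}\label{lemma:average}
Let $\xi>0$. If $\PSPACE\not\subseteq\Ppoly$, there is a language $\mathcal L\in\PSPACE$ such that no family of polynomial-size circuits decides $\mathcal L$ on a fraction $1/2+\xi$ of the inputs of every length.
\end{lemma}

\begin{theorem}\label{theo:circuits}
Let $\zeta\in(0,1/2)$ and assume $\PSPACE\not\subseteq\Ppoly$. There is a polynomial-time constructible sequence of chain models over a fixed alphabet, with polynomially bounded $1/\epsilon_n$ and $T_n$, on which no protocol can be $\zeta$-simulated by randomized circuits of polynomial size.
\end{theorem}

\begin{proof}
Put $\xi:=\eta:=(1/2-\zeta)/3$, and apply Proposition~\ref{prop:representation} to the language of Lemma~\ref{lemma:average}, with $T_n=\tau+1$. Suppose that simulating circuits exist. On input $w$, sample $(X,Y)$ given $w$, run the circuit, and test whether $|\tilde M_{\tau+1}-1/2|>1/4$. For uniform $w$, the signals have their prior law. As $w$ is a function of $X$, the answer is correct with probability at least $1-\eta-\zeta=1/2+2\xi$. Fixing the best choice of random bits contradicts Lemma~\ref{lemma:average}.
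\end{proof}

\subsection{Comparison with other hardness results}\label{sec:comparison}

H\k{a}z\l{}a et al.\ \cite{HaJaMoRa19} encode quantified formulas in the inferences of Bayesians who observe one another on a network. The idea of building logical gates from such inferences is present in their work. Their gates are made of individuals, whose number grows with the formula, and the task is to compute a posterior after a prescribed history. Here there are only two individuals, and the gates are made of signals that they might have received. Moreover, the task is merely to sample a typical transcript with constant error. Polynomial space also governs model checking for succinct dynamic epistemic logic (Charrier and Schwarzentruber \cite{ChSc17}), but there the announcements are formulas supplied with the input.

That information can travel while the announced posteriors stay constant was observed by Geanakoplos and Polemarchakis \cite{GePo82}. Long chains of unlikely types that govern the behavior of likely ones are familiar from Rubinstein's \cite{Ru89} electronic mail game. The graph $G(V,\theta)$ is a branching relative of these examples.

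Bedaywi et al.\ \cite{BeEmHaRu26} prove $\mathsf{NP}$-hardness of designing short protocols of high utility for explicitly listed priors, which is a different task from following a given protocol. Collina et al.\ \cite{CoGoGuRo25} obtain efficient agreement protocols by replacing Bayesian rationality with calibration conditions. Theorem~\ref{theo:main} gives a reason for seeking such a replacement, even when inference under the prior is easy.

\section{Long dialogues and exponential time}

We finally quantify the lower bound. The \emph{randomized Exponential Time Hypothesis} (see Impagliazzo and Paturi \cite{ImPa01}) asserts that, for some $c_*>0$, satisfiability of 3-CNF formulas in $n$ variables cannot be decided with bounded error in time $2^{c_*n}n^{O(1)}$. To avoid the overhead of a Turing machine, we now let the alphabet have polynomial size. Remark~\ref{rem:easy} still applies.

\begin{lemma}\label{lemma:sat}
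Fix a rational $\theta\in(0,1/6]$. To each 3-CNF formula in $n$ variables, one can associate an admissible $V$ of depth $d=2n+O(\log n)$ such that $V(\emptyset)=1$ if and only if the formula is satisfiable. A chain model for $G(V,\theta)$ can be constructed in polynomial time. Its main edges have probability at least $1-14\theta$.
\end{lemma}

\begin{proof}
After deleting repeated clauses and then padding by repetition, we may assume that there are $2^\mu=O(n^3)$ clauses with four literals each. Put $d=k=2n+2\mu+4$. In $y\in\{1,2\}^k$, the odd positions among the first $2n$ specify an assignment. The even positions among the next $2\mu$ specify a clause, and the odd positions among the last four specify a literal in it. Let $R(y)$ be the value of this literal under the assignment. Lemma~\ref{lemma:quantifiers} gives the required $V$.

Reading $z$ from right to left, an automaton with polynomially many states computes $V(z)$. It counts positions, stores the last $2\mu+4$ letters, and then waits for the variable that they name. A constant number of additional bits handles words containing a $3$.

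Encode an edge by its word $z$, padded with blanks to length $d$. Let $\omega_i$ consist of $i$, the $i$th letter, and a header. The header gives the kind of the edge, its place on the cycle, its signs, the length of $z$ and the last letter of $z$. For a trigger edge, $\omega_i$ also contains the state of the automaton after reading $z_d,\dots,z_i$. Consistency is a condition on consecutive positions and on the two ends, and we put the factor $\theta^{|z|}$ into $W_1$. As in Proposition~\ref{prop:representation}, the endpoints are read off letter by letter, and $g$ is read off the header.

The main edges have total weight $4$. The others have total weight at most
\[2\Big(4\sum_{j\ge1}(3\theta)^j+(3\theta)^d\Big)\le54\theta.\qedhere\]
\end{proof}

\begin{theorem}\label{theo:eth}
Assume the randomized Exponential Time Hypothesis, and fix $\zeta\in(0,1/2)$ and $\delta\in(0,1)$. There are constants $c',\epsilon_0>0$ such that the following holds for every protocol. Here $S$ denotes the size of the chain model.
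\begin{itemize}
\item[(1)] For each fixed $\epsilon\le\epsilon_0$, no $\zeta$-simulator runs in time $2^{c'T}S^{O(1)}$.
\item[(2)] No $\zeta$-simulator runs in time $2^{c'/\epsilon^2}S^{O(1)}$. This remains true on inputs for which $T\le1/\epsilon^2$, and the individuals $(\epsilon,\delta)$-agree at time $T$ but at no time $t\le T-2$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix rational numbers $0<\eta<\min(\delta,1-\delta,1/2-\zeta)$ and $0<\theta\le\eta/28$. Define $\lambda$ by \eqref{eq:parameters}, and put $\epsilon_0:=\lambda/16$. Given a formula, take the model of Lemma~\ref{lemma:sat} and $T=\tau+1=d+2$, so that $T\le3n$ for large $n$.

For (1), combine this model with the trivial clock, $K=0$. For (2), take $K=\tau$ and
$$\frac1\epsilon:=\Big\lceil\frac{16}\lambda\sqrt{\frac\tau\eta}\,\Big\rceil.$$
Then $\epsilon\le\lambda/16$, $T\le1/\epsilon^2=O(n)$, and $16\sigma^2K\le\eta/4$. In both cases, Lemma~\ref{lemma:clockchain} and Remark~\ref{rem:product} give a chain model of size $n^{O(1)}$ that satisfies \eqref{eq:F}. By Lemmas~\ref{lemma:clock} and~\ref{lemma:sat}, the event of Theorem~\ref{theo:dialogue} has probability at least $1-\eta$. In case (2), this gives the stated pattern of agreement.

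Sampling the signals, running a simulator, and testing whether $|\tilde M_T-1/2|>1/4$ decides satisfiability with success probability at least $1-\eta-\zeta>1/2$. A constant number of repetitions makes the error smaller than $1/3$. If $c'$ is small enough, either of the two running times is at most $2^{c_*n}n^{O(1)}$, contrary to the hypothesis.
\end{proof}

\begin{remark}
At the length $T=\Theta(1/(\delta\epsilon^2))$ in Aaronson's agreement bound, the two parts of Theorem~\ref{theo:eth} show that the cost must be exponential in $1/\delta$ for fixed small $\epsilon$, and exponential in $1/\epsilon^2$ for fixed $\delta$. We do not address how far the exponent $1/(\delta^3\epsilon^6)$ in his simulation can be lowered towards these bounds.
\end{remark}

\end{document}
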